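\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Suitable weak solutions by one mollification]{A short construction of suitable weak solutions to the 3D chemotaxis-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li, Wang and Wang stated that the chemotaxis-Navier-Stokes system in $\R^3$ has global suitable weak solutions for data of finite entropy and energy. We give a short proof based on one mollifier, one sum-of-squares identity and one commutator bound. The statement needs a correction: its local energy inequality lacks a flux term, and we show by an explicit example that the theorem is false without such a term. With the term restored, we prove the theorem under the original hypotheses and with all the original coefficients.
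\end{abstract}
\maketitle

\section{Introduction}

The motion of oxygen-consuming bacteria in a viscous fluid was modelled by Tuval et al.\ \cite{Tuval} by the system
\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\partial_t n+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\chi(c)\nabla c),\\
&\partial_t c+u\cdot\nabla c-\Delta c=-\kappa(c)n,\\
&\partial_t u+\mu\,u\cdot\nabla u-\Delta u+\nabla P=-n\nabla\phi,\qquad \nabla\cdot u=0 ,
\end{aligned}\right.
\end{equation}
which we study in $\R^3\times(0,\infty)$. The unknowns are the cell density $n\ge0$, the oxygen concentration $c\ge0$, the velocity $u$ and the pressure $P$. The value $\mu=1$ gives a Navier-Stokes fluid and $\mu=0$ a Stokes fluid.

The large-data theory rests on a cancellation between the entropy of $n$ and a weighted Dirichlet integral of $c$; see Duan-Lorz-Markowich \cite{DLM} and Winkler \cite{W12}. Global weak solutions in three dimensions were obtained by Winkler \cite{W16} in bounded convex domains, and by Chae-Kang-Lee \cite{CKL}, He-Zhang \cite{HZ} and Kang-Lee-Winkler \cite{KLW} in $\R^3$.

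A partial regularity theory like that of Caffarelli-Kohn-Nirenberg \cite{CKN} requires solutions which also obey a local energy inequality. Their existence is the main theorem of Chen-Li-Wang-Wang \cite{CLWW}, and it is the starting point of \cite{CLWW2}. The proof in \cite{CLWW} uses two regularization parameters and a chain of thirteen energy estimates for the regularized problem. Recently Chen-Yu \cite{CY} treated the half-space for $\chi=1$ and $\kappa(c)=c$, combining a semigroup regularization with truncated nonlinearities. Our purpose is to give a short proof in the full setting of \cite{CLWW}. All references to that paper are to its arXiv version.

As in \cite{CLWW}, we assume that $\nabla\phi\in L^\infty(\R^3)$ and that, for a constant $\Theta_0>0$,
\begin{equation}\label{coef}
0\le\chi\in C^2([0,\infty)),\qquad \kappa(s)=\Theta_0s\chi(s),\qquad \kappa'\ge0,\qquad\kappa''\ge0 .
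\end{equation}
With $H(s)=(s+1)\ln(s+1)$, the initial data satisfy
\begin{equation}\label{data}
n_0,c_0\ge0,\quad n_0,\,H(n_0)\in L^1,\quad c_0\in L^1\cap L^\infty,\quad \nabla\sqrt{c_0}\in L^2,\quad u_0\in L^2_\sigma .
\end{equation}
We write
\[
M=\|c_0\|_{L^\infty},\qquad v=\sqrt c,\qquad b=\frac{|\nabla v|^2}{v}\quad(b=0\text{ where }v=0),
\]
so that $b^2=(\sqrt c)^{-2}|\nabla\sqrt c|^4$. The local energy, dissipation and flux are
\begin{align*}
\cE&=n\ln n+\frac2{\Theta_0}|\nabla v|^2+\frac{18M}{\Theta_0}|u|^2,\\
\cD&=4|\nabla\sqrt n|^2+\frac4{3\Theta_0}|\Delta v|^2+\frac2{3\Theta_0}b^2+\frac{18M}{\Theta_0}|\nabla u|^2,\\
\cF&=\Big(n\ln n+\frac2{\Theta_0}|\nabla v|^2\Big)u+(n\ln n+n)\chi(c)\nabla c+\frac{18M}{\Theta_0}\big(\mu|u|^2+2P\big)u .
\end{align*}

\begin{definition}\label{def}
We call $(n,c,u,P)$, with $n,c\ge0$, a global suitable weak solution if the following hold.

(i) For all $T>0$ and all bounded domains $\Omega$,
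\begin{gather*}
n,\ n\ln n\in L^\infty(0,T;L^1(\Omega)),\qquad \nabla\sqrt n\in L^2(\Omega\times(0,T)),\\
\nabla v,\ u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\qquad P\in L^{3/2}(\Omega\times(0,T)).
\end{gather*}

(ii) The system \eqref{CNS} and the initial conditions hold in the sense of distributions.

(iii) For every $t\ge0$,
\begin{multline}\label{EI}
\|u(t)\|_2^2+\int H(n(t))+\frac2{\Theta_0}\|\nabla v(t)\|_2^2\\
+\int_0^t\Big(\|\nabla u\|_2^2+\|\nabla\sqrt{n+1}\|_2^2+\frac4{3\Theta_0}\|\nabla^2v\|_2^2+\frac1{3\Theta_0}\|b\|_2^2\Big)\le C(1+t).
\end{multline}
Here $C$ depends only on $\Theta_0$, $\chi$, $\|\nabla\phi\|_\infty$ and the norms in \eqref{data}.

(iv) For every $t>0$ and every $0\le\psi\in C_c^\infty(\R^3\times[0,\infty))$ with $\psi(\cdot,0)=0$,
\begin{multline}\label{LEI}
\int(\cE\psi)(\cdot,t)+\int_0^t\!\!\int\cD\psi\\
\le\int_0^t\!\!\int\Big(\cE(\partial_t\psi+\Delta\psi)+\cF\cdot\nabla\psi-\frac{36M}{\Theta_0}\,n\nabla\phi\cdot u\,\psi\Big)+\cR,
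\end{multline}
where
\begin{equation}\label{R}
\cR=-\frac8{5\Theta_0}\int_0^t\!\!\int b\,\nabla v\cdot\nabla\psi .
\end{equation}
\end{definition}

Since $\nabla\cdot u=0$, one may replace $P$ by $P-\bar P(t)$ in \eqref{LEI}. Apart from the term $\cR$, this is the definition of \cite{CLWW}, coefficient for coefficient.

\begin{theorem}\label{main}
Let $\mu\in\{0,1\}$ and $\nabla\phi\in L^\infty$, and assume \eqref{coef} and \eqref{data}. Then \eqref{CNS} has a global suitable weak solution, and $0\le c\le M$. If $\mu=0$ and $(-\Delta)^{1/4}u_0\in L^2$, then also, for every $t\ge0$,
\begin{equation}\label{half}
\|(-\Delta)^{1/4}u(t)\|_2^2+\int_0^t\|\nabla(-\Delta)^{1/4}u\|_2^2\le\|(-\Delta)^{1/4}u_0\|_2^2+C(1+t),
\end{equation}
with $C$ as in {\rm(iii)}.
\end{theorem}

The theorem exactly as printed in \cite{CLWW}, with $\cR=0$, cannot be proved, because it is false.

\begin{proposition}\label{counter}
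Let $(n_0,c_0,u_0)=(0,e^{-|x|^2/4},0)$.

{\rm(a)} For all admissible $\mu,\chi,\kappa,\phi$, the smooth solution $(0,e^{t\Delta}c_0,0)$ violates \eqref{LEI} if $\cR$ is omitted.

{\rm(b)} If $\mu=0$, it is the only solution with bounded $c$ that satisfies {\rm(ii)} and {\rm(iii)}. For the admissible choice $\chi=\kappa=0$, this holds without assuming that $c$ is bounded.
\end{proposition}

\begin{remark}\label{rem}
(i) The discrepancy arises in the estimate of the term $I$ in Section 4 of \cite{CLWW}. Integrating by parts there against the cut-off also produces the term $-\frac23\sum_i\iint v^{-1}(\partial_iv)^3\partial_i\psi$, which is not recorded. Cubic flux terms do appear in the half-space inequality of Chen-Yu \cite{CY}, which is written for $\sqrt{1+c}$.

(ii) The new term is of lower order. We prove \eqref{LEI} with $\cD+b^2/(3\Theta_0)$ in place of $\cD$. By Young's inequality,
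\[
\tfrac85b|\nabla v||\nabla\psi|\le\tfrac13b^2\psi+2|\nabla v|^2|\nabla\psi|^2/\psi .
\]
So our solution also satisfies \eqref{LEI} with $\cR$ replaced by $\frac2{\Theta_0}\iint|\nabla v|^2|\nabla\psi|^2/\psi$. As $|\nabla\psi|^2/\psi\le2\|\nabla^2\psi\|_\infty$, this is comparable to the term $\iint|\nabla v|^2\Delta\psi$ already present.

(iii) The first term on the right of \eqref{half} is kept in the proof in \cite{CLWW} but is missing from the statement there. It is needed, as one sees by letting $t\to0$.
\end{remark}

We now describe the approximation. Let $0<\ep<1$, and let $J$ be convolution in $x$ with $\rho_\ep=\ep^{-3}\rho(\cdot/\ep)$. Here $\rho\ge0$ is smooth, even, supported in the unit ball, and has integral one. Put
\[
U=Ju,\qquad g=\chi(c)\nabla c,\qquad W=Jg,\qquad f=J(n\nabla\phi),\qquad M_\ep=M+\ep,
\]
and consider
\begin{equation}\label{reg}
\left\{
\begin{aligned}
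&\partial_t n+U\cdot\nabla n-\Delta n=-\nabla\cdot(nW),\\
&\partial_t c+U\cdot\nabla c-\Delta c=-\kappa(c)Jn,\\
&\partial_t u+\mu\,U\cdot\nabla u-\Delta u+\nabla P=-f,\qquad\nabla\cdot u=0,\\
&(n,c,u)|_{t=0}=(Jn_0,\ Jc_0+\ep,\ Ju_0).
\end{aligned}\right.
\end{equation}
Let $Y_k$ be the space of functions whose derivatives of order at most $k$ lie in $L^2\cap C_0$, where $C_0$ denotes the continuous functions vanishing at infinity.

\begin{theorem}\label{exist}
The system \eqref{reg} has a global classical solution with
\[
n\in C([0,T];W^{k,1}),\qquad c-\ep\in C([0,T];Y_3),\qquad u\in C([0,T];H^k)
\]
for all $k$ and $T$. Either $n\equiv0$ or $n>0$ for $t>0$. Moreover $\inf_{\R^3\times[0,T]}c>0$, and
\begin{equation}\label{basic}
\|n(t)\|_1=\|n_0\|_1,\qquad c\le M_\ep,\qquad \|c(t)-\ep\|_2^2+\int_0^t\|\nabla c\|_2^2\le C(1+t).
\end{equation}
\end{theorem}

\begin{remark}
Mollifying the drift is Leray's idea \cite{Leray}. Mollifying the chemotactic couplings so that the \emph{global} cancellation survives is also known; see \cite[Section 4]{CKL} and \cite{ZZ,HZ}. Two observations make the present proof short.

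First, all coefficients in \eqref{reg} are controlled by $\|n\|_1$, $\|c\|_\infty$ and $\|u\|_2$. Global existence therefore needs no estimate of higher order.

Second, the \emph{local} cancellation fails only by Friedrichs commutators of size $O(\ep^{1/4})$. So no truncation is needed. This also removes the obstacle to mollifying the drift of $c$ that is raised in the introduction of \cite{CLWW}.

The identity \eqref{bochner} is the classical Bochner computation for the Fisher information; a version for $1+c$ is used in \cite{SWY}. The identity \eqref{sos} is an instance of the systematic integration by parts of J\"ungel-Matthes \cite{JM}; compare \cite{W12}. It is noted in \cite[Appendix A]{CFHS} that the resulting Hessian inequalities do not hold pointwise, and this is what lies behind Proposition \ref{counter}.
\end{remark}

Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, spatial integrals are over $\R^3$ unless indicated, and $Q_T=\R^3\times(0,T)$. Constants $C$ have the dependence stated in Definition \ref{def}(iii). In particular they do not depend on $\ep$ or $t$.

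Section 2 proves Theorem \ref{exist}. Sections 3 and 4 give the global and local energy inequalities for \eqref{reg}. Sections 5 and 6 pass to the limit, and Section 7 concludes the proof of Theorem \ref{main}. The Appendix states the standard results we quote and proves Proposition \ref{counter}.

\section{Global well-posedness of the regularized system}

\begin{proof}[Proof of Theorem \ref{exist}]
{\bf Step I. Local existence.}
Extend $\chi$ to a $C^2$ function on $\R$, keep $\kappa(s)=\Theta_0s\chi(s)$, and let $\Xi(s)=\int_0^s\chi$. Then $W=\nabla\rho_\ep*\Xi(c)$ contains no derivative of $c$. Put $z=c-\ep$ and $Z=(n,z,u)$, and let
\[
X=L^1\times Y_0\times L^2_\sigma .
\]
For every $k$, the maps $Z\mapsto U,W\in C_b^k$, $Z\mapsto Jn\in Y_k$ and $Z\mapsto f\in H^k$ are Lipschitz on bounded subsets of $X$. Hence so are
\[
F(Z)=\big(n(U+W),\ zU,\ \mu\,U\otimes u\big),\qquad G(Z)=\big(0,\ \kappa(c)Jn,\ f\big),
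\]
with values in $L^1\times Y_0\times L^2$. The system \eqref{reg} reads
\[
Z(t)=e^{t\Delta}Z(0)-\int_0^te^{(t-s)\Delta}\,\Pi\big(\nabla\cdot F(Z)+G(Z)\big)\,ds,
\]
where $\Pi$ applies the Leray projection to the last component. On each of the three spaces, $\|e^{t\Delta}\|\le1$ and $\|\nabla e^{t\Delta}\|\le Ct^{-1/2}$. The contraction principle gives a solution in $C([0,T];X)$, which continues for as long as $\|Z\|_X$ stays bounded.

{\bf Step II. Regularity.}
Let $E_k$ be $W^{k,1}$, $Y_k$ or $H^k$, with $k\ge1$. Let $w_0\in E_k$, $V\in C([0,T];C^k_b)$ and $q\in C([0,T];E_{k-1})$. Consider the linear equation
\[
w(t)=e^{t\Delta}w_0-\int_0^te^{(t-s)\Delta}\big(\nabla\cdot(Vw)+q\big)\,ds,
\]
with the Leray projection inserted in the case of $H^k$. For $j=0$ and $j=k$, its right side is a contraction in the norm $\sup_te^{-\gamma t}\|w(t)\|_{E_j}$ when $\gamma$ is large. So its unique solution in $C([0,T];E_0)$ belongs to $C([0,T];E_k)$.

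This applies to $n$ and $u$ for every $k$. It applies to $z$ for $k=1,2,3$ in turn. Indeed $\kappa\in C^2$, so for these $k$ the inclusion $z\in C([0,T];Y_{k-1})$ gives $\kappa(c)Jn\in C([0,T];Y_{k-1})$. The equations therefore hold classically, with $\partial_tc\in C([0,T];Y_1)$ and
\begin{equation}\label{press}
P=\mu(-\Delta)^{-1}\partial_i\partial_j(U_iu_j)+(-\Delta)^{-1}\nabla\cdot f .
\end{equation}

{\bf Step III. Positivity and global existence.}
The maximum principle (Lemma \ref{max}) gives the assertion on the sign of $n$, and integrating its equation gives $\|n(t)\|_1=\|n_0\|_1$.

The right side of the equation for $c$ is $-ac$, where $a=\Theta_0\chi(c)Jn$ is bounded on $[0,T]$. Hence $c\ge\ep e^{-t\sup|a|}>0$. It follows that $\kappa(c)Jn\ge0$, and so $c\le M_\ep$. Finally, testing with $z\ge-\ep$ and with $u$ gives
\[
\frac12\frac d{dt}\|z\|_2^2+\|\nabla c\|_2^2\le\ep\,\kappa(M+1)\|n_0\|_1,\qquad
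\|u(t)\|_2\le\|u_0\|_2+t\|\rho_\ep\|_2\|\nabla\phi\|_\infty\|n_0\|_1 .
\]
This proves \eqref{basic} and bounds $\|Z\|_X$ on bounded time intervals. The solution is thus global.
\end{proof}

\section{Uniform estimates for the regularized system}

In this section and the next, $(n,c,u,P)$ is the solution of Theorem \ref{exist}, and $L=\partial_t+U\cdot\nabla-\Delta$. Both energy inequalities come from the following pointwise relations.

\begin{lemma}\label{point}
If $h$ is $C^2$ on the range of $n$, then
\begin{equation}\label{Pn}
Lh(n)+h''(n)|\nabla n|^2+\nabla\cdot\big(nh'(n)W\big)=nh''(n)\,\nabla n\cdot Jg .
\end{equation}
Furthermore,
\begin{gather}
L\big(2|\nabla v|^2\big)+\tfrac43|\Delta v|^2+b^2-\tfrac85\nabla\cdot(b\nabla v)\le18M_\ep|\nabla U|^2-\Theta_0\,g\cdot J\nabla n,\label{Pc}\\
(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\nabla\cdot\big(\mu|u|^2U+2Pu\big)=-2f\cdot u .\label{Pu}
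\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{Pn} and \eqref{Pu} follow from the chain rule. For \eqref{Pc}, put
\[
A=\nabla^2v,\qquad B=\frac{\nabla v\otimes\nabla v}v .
\]
Then $\operatorname{tr}B=|B|=b$ and $\nabla v\cdot\nabla b=2A:B-b^2$. The equation for $c$ becomes $Lv=b-\kappa(c)Jn/(2v)$. Take its gradient and multiply by $4\nabla v$ to get
\begin{equation}\label{bochner}
L\big(2|\nabla v|^2\big)+4|A-B|^2=-4v\,\nabla U:B-\Theta_0\,g\cdot J\nabla n-2\Big(2\kappa'(c)-\frac{\kappa(c)}c\Big)|\nabla v|^2Jn .
\end{equation}
The last term is nonpositive, because $0\le\kappa(s)\le s\kappa'(s)$ by convexity. Also
\[
4v|\nabla U:B|\le18M_\ep|\nabla U|^2+\tfrac29b^2 .
\]
Since $\nabla\cdot(b\nabla v)=b\Delta v+2A:B-b^2$, we have
\begin{equation}\label{sos}
|A-B|^2+\tfrac25\nabla\cdot(b\nabla v)=\big|A-\tfrac35B+\tfrac15bI\big|^2+\tfrac9{25}b^2 .
\end{equation}
Indeed, both sides expand to $|A|^2-\frac65A:B+\frac25b\Delta v+\frac35b^2$. The matrix on the right has trace $\Delta v$, so its squared norm is at least $\frac13|\Delta v|^2$. Insert this in \eqref{bochner} and use $\frac{36}{25}-\frac29>1$.
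\end{proof}

\begin{proposition}\label{unif}
The solution of \eqref{reg} satisfies \eqref{EI}. If $\mu=0$ and $(-\Delta)^{1/4}u_0\in L^2$, it also satisfies \eqref{half}.
\end{proposition}

\begin{proof}
Let $m=\sqrt{n+1}-1$. Then $n=m^2+2m\le\min\{n,3\}+3m^2$. Interpolation with the conserved mass and Sobolev's inequality give
\begin{equation}\label{nLp}
\|n\|_{6/5}^4+\|n\|_{3/2}^2+\|n\|_{5/3}^{5/3}\le C\|n\|_3\le C\big(1+\|\nabla m\|_2^2\big).
\end{equation}

By the regularity and the lower bound on $c$ in Theorem \ref{exist}, we may integrate \eqref{Pn} with $h=H$, \eqref{Pc} and \eqref{Pu} over $\R^3$. The divergence terms vanish. Since $nH''(n)=1-\frac1{n+1}$ and $\frac{|\nabla n|}{n+1}\le2|\nabla m|$, the first two relations give
\begin{gather*}
\frac d{dt}\int H(n)+3\|\nabla m\|_2^2\le\int\nabla n\cdot Jg+\|W\|_2^2,\\
\frac1{\Theta_0}\Big(2\frac d{dt}\|\nabla v\|_2^2+\frac43\|\Delta v\|_2^2+\|b\|_2^2\Big)\le\frac{18M_\ep}{\Theta_0}\|\nabla u\|_2^2-\int g\cdot J\nabla n .
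\end{gather*}
The two coupling integrals cancel in the sum, because $J$ is symmetric. Also $\|W\|_2\le C\|\nabla c\|_2$.

Next, $|\int f\cdot u|\le C\|n\|_{6/5}\|\nabla u\|_2$. With $\lambda=1+18(M+1)/\Theta_0$, the third relation and \eqref{nLp} give
\[
\lambda\frac d{dt}\|u\|_2^2+\lambda\|\nabla u\|_2^2\le C\|n\|_{6/5}^2\le\|\nabla m\|_2^2+C .
\]
Adding the three inequalities, we obtain
\begin{multline*}
\frac d{dt}\Big(\int H(n)+\frac2{\Theta_0}\|\nabla v\|_2^2+\lambda\|u\|_2^2\Big)\\
+2\|\nabla m\|_2^2+\frac4{3\Theta_0}\|\Delta v\|_2^2+\frac1{\Theta_0}\|b\|_2^2+\|\nabla u\|_2^2\le C\big(1+\|\nabla c\|_2^2\big).
\end{multline*}
By \eqref{basic}, the time integral of the right side is at most $C(1+t)$.

The initial values are bounded uniformly in $\ep$. Indeed, Jensen's inequality gives $\int H(Jn_0)\le\int H(n_0)$. The Cauchy-Schwarz inequality gives $|J\nabla c_0|^2\le4(Jc_0)\,J(|\nabla\sqrt{c_0}|^2)$, so $\|\nabla v(0)\|_2\le\|\nabla\sqrt{c_0}\|_2$. Since $\|\Delta v\|_2=\|\nabla^2v\|_2$, this proves \eqref{EI}.

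Now let $\mu=0$ and $\Lambda=(-\Delta)^{1/4}$. Test the fluid equation with $\Lambda^2u$ and use the embedding $\dot H^{1/2}\subset L^3$:
\[
\frac d{dt}\|\Lambda u\|_2^2+2\|\nabla\Lambda u\|_2^2\le C\|n\|_{3/2}\|\Lambda^2u\|_3\le\|\nabla\Lambda u\|_2^2+C\|n\|_{3/2}^2 .
\]
Then \eqref{half} follows from \eqref{nLp} and \eqref{EI}.
\end{proof}

Consequently, for every $T$ and every ball $\Omega$, the following bounds are uniform in $\ep$:
\begin{equation}\label{bounds}
\begin{gathered}
n,\ Jn,\ f\ \text{ in }L^{5/3}(Q_T),\qquad u,\ U\ \text{ in }L^{10/3}(Q_T),\qquad \nabla v,\ g,\ W\ \text{ in }L^4(Q_T),\\
\nabla n\ \text{ in }L^2(0,T;L^1(\Omega)),\qquad P\ \text{ in }L^{5/3}(\Omega\times(0,T)).
\end{gathered}
\end{equation}
The first bound is \eqref{nLp}, and the second is the usual interpolation in the energy space. The third follows from $|\nabla v|^2=vb$ and $g=2v\chi(c)\nabla v$, and the fourth from $\nabla n=2\sqrt{n+1}\,\nabla m$. In \eqref{press}, the first term is bounded in $L^{5/3}(Q_T)$ by the Calder\'on-Zygmund inequality. The second is bounded in $L^2(Q_T)$, since $\|(-\Delta)^{-1}\nabla\cdot f\|_2\le C\|f\|_{6/5}$.

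\section{Local energy inequality}

Let $\cE_\ep$ and $\cD_\ep$ be $\cE$ and $\cD+b^2/(3\Theta_0)$, formed with the solution of \eqref{reg} and with $M_\ep$ in place of $M$. Put
\[
\cF_\ep=\Big(n\ln n+\frac2{\Theta_0}|\nabla v|^2\Big)U+(n\ln n+n)W+\frac{18M_\ep}{\Theta_0}\big(\mu|u|^2U+2Pu\big).
\]

\begin{lemma}\label{local}
Let $0\le\psi\in C_c^\infty(\R^3\times[0,\infty))$ and
\[
S_\ep=\cE_\ep(\partial_t\psi+\Delta\psi)+\Big(\cF_\ep-\frac8{5\Theta_0}b\nabla v\Big)\cdot\nabla\psi-\frac{36M_\ep}{\Theta_0}f\cdot u\,\psi .
\]
Then each term of $S_\ep$ is bounded in $L^{30/29}(Q_T)$, uniformly in $\ep$. For $0<t\le T$,
\begin{equation}\label{LEIe}
\int(\cE_\ep\psi)(\cdot,t)+\int_0^t\!\!\int\cD_\ep\psi\le\int(\cE_\ep\psi)(\cdot,0)+\int_0^t\!\!\int S_\ep+C_{T,\psi}\,\ep^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|s\ln s|^{3/2}\le C(1+s^{5/3})$, the function $n\ln n$ is locally bounded in $L^{3/2}$. The first assertion now follows from \eqref{bounds}, the $L^2$ bound on $b$, and H\"older's inequality. The worst product is $(n\ln n)U$, for which $\frac23+\frac3{10}=\frac{29}{30}$.

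Add \eqref{Pn} with $h(s)=s\ln s$, $\Theta_0^{-1}$ times \eqref{Pc}, and $18M_\ep/\Theta_0$ times \eqref{Pu}. If $n\equiv0$, omit \eqref{Pn}. Multiply by $\psi$, integrate over $\R^3\times(s,t)$, and let $s\to0$. This gives \eqref{LEIe} with the error term $\int_0^t\big(K_1+\frac{18M_\ep}{\Theta_0}K_2\big)$, where
\[
K_1=\int\psi\,\big(\nabla n\cdot Jg-g\cdot J\nabla n\big),\qquad K_2=\int\psi\,\big(|J\nabla u|^2-|\nabla u|^2\big).
\]

By symmetry of $J$, we have $K_1=\int\nabla n\cdot\big(\psi Jg-J(\psi g)\big)$. The commutator is supported in a fixed ball $\Omega$, and
\[
|\psi Jg-J(\psi g)|\le\ep\|\nabla\psi\|_\infty\,J|g|\le\ep\|\nabla\psi\|_\infty\|\rho_\ep\|_{4/3}\|g\|_4\le C_\psi\,\ep^{1/4}\|g\|_4 .
\]
Therefore, by \eqref{bounds},
\[
\int_0^T|K_1|\le C_\psi\,\ep^{1/4}\|\nabla n\|_{L^2(0,T;L^1(\Omega))}\|g\|_{L^2(0,T;L^4)}\le C_{T,\psi}\,\ep^{1/4}.
\]
Jensen's inequality gives $|J\nabla u|^2\le J(|\nabla u|^2)$. Hence
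\[
K_2\le\int(J\psi-\psi)|\nabla u|^2\le\ep\|\nabla\psi\|_\infty\|\nabla u\|_2^2,
\]
and \eqref{EI} completes the proof.
\end{proof}

Choose $\psi=1$ on $\Omega\times[0,T]$ in \eqref{LEIe}. Since $-1\le s\ln s\le H(s)$, we obtain
\begin{equation}\label{fisher}
\int_0^T\!\!\int_\Omega|\nabla\sqrt n|^2\le C_{T,\Omega}.
\end{equation}

\section{The convergence of $n_\ep$, $c_\ep$ and $u_\ep$}

From now on, quantities attached to \eqref{reg} carry the index $\ep$.

\begin{lemma}\label{conv}
Along a sequence $\ep\to0$, there is a limit $(n,c,u,P)$ with $n\ge0$ and $0\le c\le M$ such that the following hold for every $T$ and every ball $\Omega$.

{\rm(a)} In $L^1(\Omega\times(0,T))$ and almost everywhere,
\begin{gather*}
n_\ep,\,Jn_\ep\to n,\qquad c_\ep\to c,\qquad u_\ep,\,U_\ep\to u,\qquad f_\ep\to n\nabla\phi,\\
\nabla v_\ep\to\nabla v,\qquad W_\ep\to\chi(c)\nabla c,\qquad b_\ep\nabla v_\ep\to b\nabla v .
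\end{gather*}

{\rm(b)} $P_\ep\rightharpoonup P$ in $L^{5/3}(\Omega\times(0,T))$. The functions $\nabla u_\ep$, $\nabla^2v_\ep$, $\nabla\sqrt{n_\ep}$ and $\nabla\sqrt{n_\ep+1}$ converge weakly in $L^2(\Omega\times(0,T))$ to the corresponding expressions in the limit. Also $b\le\liminf b_\ep$ almost everywhere.

{\rm(c)} For every $t\ge0$, $n_\ep(t)\rightharpoonup n(t)$ in $L^1(\Omega)$, while $\nabla v_\ep(t)\rightharpoonup\nabla v(t)$ and $u_\ep(t)\rightharpoonup u(t)$ in $L^2(\R^3)$.
\end{lemma}

\begin{proof}
We pass to subsequences freely, diagonally in $T$ and $\Omega$. Each of $n_\ep,c_\ep,u_\ep$ is bounded in $L^2(0,T;W^{1,1}(\Omega))\cap L^\infty(0,T;L^1(\Omega))$. By \eqref{reg} and \eqref{bounds}, its time derivative is a sum of spatial derivatives, of order at most two, of functions bounded in $L^{10/9}(\Omega\times(0,T))$. The time derivative is therefore bounded in $L^{10/9}(0,T;H^{-4}(\Omega))$. Lemma \ref{simon} gives
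\[
(n_\ep,c_\ep,u_\ep)\to(n,c,u)\quad\text{in }L^1(\Omega\times(0,T))\text{ and in }C([0,T];H^{-4}(\Omega)).
\]

It follows that $v_\ep\to v$ in $L^2(\Omega\times(0,T))$. Since $v_\ep$ is bounded in $L^2(0,T;H^2(\Omega))$, interpolation gives $\nabla v_\ep\to\nabla v$ in $L^2(\Omega\times(0,T))$. Hence $g_\ep\to\chi(c)\nabla c$ in the same space. Applying $J$ to a sequence that converges in $L^1_{\rm loc}$ does not change its limit. This proves (a), except for the last item.

On $\{v>0\}$ we have $b_\ep\to b$ almost everywhere, and $b_\ep\nabla v_\ep$ is bounded in $L^{4/3}$. So Vitali's theorem gives the last item on that set. On $N=\{v=0\}\cap(\Omega\times(0,T))$ we have $\nabla v=0$ almost everywhere, and thus
\[
\|b_\ep\nabla v_\ep\|_{L^1(N)}\le\|b_\ep\|_{L^2(Q_T)}\|\nabla v_\ep-\nabla v\|_{L^2(N)}\to0 .
\]
This completes (a). Part (b) follows from (a), \eqref{EI}, \eqref{bounds} and \eqref{fisher}, together with the convention $b=0$ on $\{v=0\}$.

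For (c), fix $t$. The three unknowns converge at time $t$ in the sense of distributions. By \eqref{EI}, $u_\ep(t)$ and $\nabla v_\ep(t)$ are bounded in $L^2$, and $n_\ep(t)$ is uniformly integrable. Moreover $c_\ep(t)$ is bounded in $H^1(\Omega)$, so it converges strongly in $L^2(\Omega)$, and then so does $v_\ep(t)$. These facts identify the weak limits.
\end{proof}

\section{The convergence of the local energy inequality}

Let $\psi$ be as in Definition \ref{def}(iv), so that the initial term in \eqref{LEIe} vanishes.

On the right side, every term of $S_\ep$ except the pressure term converges almost everywhere by Lemma \ref{conv}(a). These terms are bounded in $L^{30/29}$ and supported in a fixed compact set, so they converge in $L^1$ by Vitali's theorem. For the pressure term, $P_\ep$ converges weakly in $L^{5/3}_{\rm loc}$ and $u_\ep$ converges strongly in $L^{5/2}_{\rm loc}$. Hence the right side of \eqref{LEIe} tends to the right side of \eqref{LEI}, including $\cR$.

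On the left side, the functional $n\mapsto\int\psi\,n\ln n$ is convex and, by Fatou's lemma, lower semicontinuous on the nonnegative functions in $L^1(\Omega)$. It is therefore weakly lower semicontinuous. Fatou's lemma also handles $b_\ep^2\psi$. The other terms are weighted squares of $L^2$ norms, and $M_\ep\ge M$. By Lemma \ref{conv}(b) and (c), for every $t>0$,
\[
\int(\cE\psi)(\cdot,t)+\int_0^t\!\!\int\Big(\cD+\frac{b^2}{3\Theta_0}\Big)\psi\le\liminf_{\ep\to0}\Big(\int(\cE_\ep\psi)(\cdot,t)+\int_0^t\!\!\int\cD_\ep\psi\Big).
\]
This proves \eqref{LEI}, in the stronger form announced in Remark \ref{rem}(ii).

\section{Proof of Theorem \ref{main}}

Let $(n,c,u,P)$ be the limit in Lemma \ref{conv}. Property (iv) was proved in Section 6.

The products $n_\ep U_\ep$, $n_\ep W_\ep$, $c_\ep U_\ep$, $\kappa(c_\ep)Jn_\ep$ and $U_\ep\otimes u_\ep$ converge almost everywhere and are locally bounded in $L^{10/9}$. So they converge in $L^1_{\rm loc}$, as do the initial data. Passing to the limit in the weak form of \eqref{reg} gives (ii).

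The estimates \eqref{EI} and \eqref{half} follow from Proposition \ref{unif} by lower semicontinuity, as in Section 6. For $H(n)$ and the space-time integrals, we argue on balls and then let the radius tend to infinity. This gives (iii) and the assertion for $\mu=0$.

Finally, (i) follows from (iii), Lemma \ref{conv}(b) and the inequality $s+|s\ln s|\le2H(s)+1$. \qed

\section{Appendix}

Besides the classical inequalities named above, we used the following two results.

\begin{lemma}[Maximum principle; {\cite[Chapter 2]{F}}]\label{max}
Let $V$ and $a$ be bounded and continuous. Let $w$ be bounded and continuous on $\overline{Q_T}$, and satisfy $\partial_tw-\Delta w+V\cdot\nabla w+aw\ge0$ classically, with $w(\cdot,0)\ge0$. Then $w\ge0$. If $w(\cdot,0)\not\equiv0$, then $w>0$ for $t>0$.
\end{lemma}

\begin{lemma}[Aubin-Lions-Simon; {\cite[Corollary 4]{Simon}}]\label{simon}
Let $X_0\subset X_1\subset X_2$ be Banach spaces, with the first embedding compact. Consider a family whose time derivatives are bounded in $L^r(0,T;X_2)$ for some $r>1$. If the family is bounded in $L^p(0,T;X_0)$ with $1\le p<\infty$, it is relatively compact in $L^p(0,T;X_1)$. If it is bounded in $L^\infty(0,T;X_0)$, it is relatively compact in $C([0,T];X_1)$.
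\end{lemma}

In Section 5, this was applied with $X_2=H^{-4}(\Omega)$, once with $(X_0,X_1)=(W^{1,1}(\Omega),L^1(\Omega))$ and once with $(X_0,X_1)=(L^1(\Omega),H^{-4}(\Omega))$.

\begin{proof}[Proof of Proposition \ref{counter}]
(a) Here $n=0$, $u=0$ and $c=(1+t)^{-3/2}e^{-|x|^2/(4(1+t))}$. The identity \eqref{bochner} becomes
\[
(\partial_t-\Delta)\big(2|\nabla v|^2\big)+4|A-B|^2=0 .
\]
So \eqref{LEI} without $\cR$ is equivalent to
\begin{equation}\label{false}
\int_0^t\!\!\int\Big(\frac43|\Delta v|^2+\frac23b^2-4|A-B|^2\Big)\psi\le0 .
\end{equation}
Since $A-B=v\nabla^2\ln v$ and $b=v|\nabla\ln v|^2$, we find
\[
4|A-B|^2=\frac{3c}{4(1+t)^2},\qquad \frac23b^2=\frac{|x|^4c}{384(1+t)^4}.
\]
The second quantity exceeds the first when $|x|^4>288(1+t)^2$, and in particular on $\{|x|>6,\ 0<t<1\}$. Any nonzero $\psi\ge0$ supported in this set violates \eqref{false} for all $t\ge1$.

Both $|\Delta v|^2/c$ and $b^2/c$ grow like $|x|^4$. So no smaller positive values of the constants $\frac43$ and $\frac23$ would repair the inequality.

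(b) Let a solution satisfy (ii) and (iii), and suppose that $c$ is bounded or that $\chi=0$. By \eqref{EI} and the argument for \eqref{nLp}, $n\in L^\infty(0,T;L^1)\cap L^1(0,T;L^3)$. Also $u$ and $\chi(c)\nabla c$ lie in $L^\infty(0,T;L^2)$. Hence the flux $n(u+\chi(c)\nabla c)$ belongs to $L^1(Q_T)$. Testing the first equation with cut-offs that tend to $1$ shows that mass is conserved, so $n=0$.

Then $u\in L^\infty(0,T;L^2)$ solves the unforced Stokes system with zero data, so $u=0$. Thus $c$ is a nonnegative solution of the heat equation. By Widder's theorem, such a solution is the heat extension of its initial trace (see \cite{Aronson}). Therefore $c=e^{t\Delta}c_0$.
\end{proof}

For $\mu=1$, the argument in (b) applies to every solution with bounded $c$ whose velocity satisfies Leray's energy inequality, since that inequality forces $u=0$ once $n=0$.

\end{document}
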